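# Takhtajan's Kähler metric on Jordan curves: Ward identities without smoothness, and positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takhtajan proved Ward identities for the τ-function of a smooth Jordan curve and deduced that log τ is a Kähler potential on the space of such curves of fixed area. He asked for an extension to piecewise smooth curves and to quasicircles. We prove both results for every Jordan curve. We then compute the Riemann tensor of the metric and show that it is the trace of a product of four Hankel matrices. Consequently the sectional curvature is strictly positive, with an explicit lower bound. The Kähler potential and a curvature formula persist for several disjoint curves, but positivity then fails at every smooth configuration.

## 1. Introduction

Let $C$ be a Jordan curve surrounding $0$, let $K$ be the closed region it bounds, and put $D=\hat{\mathbb C}\setminus K$. Let $G(z)=bz+O(1)$, $b>0$, map $D$ conformally onto the exterior of the unit disc. Integrals over plane sets are taken with respect to area. For $n\ge1$ and small $\varepsilon$, set

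$$t_n=\frac1{\pi n}\int_{K\setminus\{|z|<\varepsilon\}}z^{-n},\qquad v_n=\frac1\pi\int_Kz^n,\qquad F=\log\tau=-\frac1{\pi^2}\iint_{K\times K}\log\Big|\frac1z-\frac1w\Big|.$$

Subscripts $n,\bar n$ on $F$ denote derivatives in $t_n,\bar t_n$ at fixed area.

### Known results

The main theorem of Takhtajan [T, Part 2, Theorems 3.1 and 3.9, Corollary 3.10] concerns $C^\infty$ curves; see also [WZ1, K+] for analytic curves. With the current correlation functions written out, it consists of the Ward identities

$$F_n=v_n,\tag{1}$$

$$\frac{G'(z)G'(w)}{(G(z)-G(w))^2}-\frac1{(z-w)^2}=\sum_{m,n\ge1}F_{mn}z^{-m-1}w^{-n-1},\tag{2}$$

$$\frac{G'(z)\overline{G'(w)}}{(1-G(z)\overline{G(w)})^2}=\sum_{m,n\ge1}F_{m\bar n}z^{-m-1}\bar w^{-n-1}\tag{3}$$

near $z=w=\infty$, and the conclusion that the metric defined by the Bergman kernel (3) is Kähler with potential $F$. Remarks 3.5 and 3.6 there ask for extensions to piecewise smooth curves and to quasicircles.

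The identities have since been extended to multiply connected domains [KMZ] and to nonuniform densities [Z], still with smooth boundary. Third and fourth variations of the free energy are known as integrals over a smooth boundary [WZ2]. They were recently established as limits of Coulomb gas cumulants for analytic data [BLS].

We shall see that Takhtajan's metric is the kinetic energy of a potential flow in $D$. Geodesics of such metrics are water waves without gravity [LPS]. For free-boundary fluids, Beyer–Günther [BG] and Shatah–Zeng [SZ] identified the principal part of the curvature. Its sign is the Taylor sign, which is positive for irrotational water waves by Wu [Wu]. This controls the curvature only up to lower-order terms.

### What is new

1. Identities (1)–(3) and the Kähler potential hold for **every Jordan curve**, even one of positive area (Theorem 1). This gives the extension of the fixed-area theorem that Takhtajan asked for.
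2. We compute the **full Riemann tensor** (Theorem 2).
3. The **sectional curvature is strictly positive**. We give explicit lower bounds, with a sharp constant for holomorphic planes (Theorem 3).
4. Among smooth contours, positivity **characterizes the connected ones** (Theorem 4).

To my knowledge none of these statements was known. We neither use nor claim that the $t_n$ form a chart.

Theorem 2 has the shape of the Tromba–Wolpert formula for the Weil–Petersson metric [Tr, Wo], with the opposite sign. It was suggested by Donaldson's moment map picture [Do], which the proof does not use. Computing curvature with vector fields on which the metric is explicit is in the spirit of [MMM].

## 2. Setting and results

A *contour with $N$ components* is the boundary $C$ of a union $K=K_1\cup\dots\cup K_N$ of disjoint closed Jordan regions. No regularity is assumed. Put $D=\hat{\mathbb C}\setminus K$, so that $\infty\in D$. Fix interior points $z_j\in K_j$ and define

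$$F=-\frac1{\pi^2}\iint_{K\times K}\log|z-w|+\frac2{\pi^2}\sum_j|K_j|\int_K\log|z-z_j|.$$

When $N=1$ we take $z_1=0$, and this is the function $F$ above.

### The Dirichlet space

Let $\mathcal D$ be the Hilbert space of complex functions on $D$ with finite Dirichlet integral, modulo constants. Write $\{u,w\}=u_xw_y-u_yw_x$, and define the complex *bilinear* forms

$$(u,w)=\int_D\nabla u\cdot\nabla w,\qquad \omega(u,w)=\int_D\{u,w\},$$

$$B(u,w)=(u,w)+i\omega(u,w)=4\int_D\partial u\,\bar\partial w .$$

The norm is $\|u\|^2=(u,\bar u)$.

Let $\mathcal D^0$ be the closure of the smooth functions whose differential has compact support in $D$. By Weyl's lemma and Green's formula, its orthogonal complement $\mathcal H$ consists of the harmonic functions with zero flux around each $K_j$. These are the sums $f+\bar h$ with $f,h\in\mathcal D$ holomorphic. Write $u=u^H+u^0$ for the orthogonal decomposition. Stokes' theorem gives $\omega(u^0,\cdot)=0$.

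Define $J(f+\bar h)=-if+i\bar h$. It preserves $(\cdot,\cdot)$ on $\mathcal H$. Two functions have the *same type* if both are holomorphic or both are antiholomorphic in $D$. All three forms vanish on such pairs, and

$$\omega(u,w)=(Ju^H,w^H).\tag{4}$$

Let $\mathcal A$ be the space of functions in $C^\infty(\hat{\mathbb C})$ that are holomorphic in $D$. Call $f+\bar h$ *regular at $C$* if $f,h\in\mathcal A$.

Regular functions are dense in $\mathcal H$. Indeed, by Cauchy's formula a holomorphic $f\in\mathcal D$ is a sum of functions $f_j$, each holomorphic with finite Dirichlet integral outside $K_j$. Polynomials are dense in the Bergman space of a Jordan domain (Carleman; see [Ga, Ch. I, §3]). Hence $f_j$ is a limit of polynomials in $1/(z-z_j)$, and these can be cut off near $z_j$.

### Deformations and the metric

For real $\psi\in C^\infty(\hat{\mathbb C})$, the field $V_\psi=(-\psi_y,\psi_x)$ is smooth on the sphere, and its flow fixes $\infty$ and preserves area. Let $X_\psi$ denote differentiation of functions of the contour along this flow, extended complex linearly in $\psi$. We have $[V_\psi,V_\eta]=V_{\{\psi,\eta\}}$.

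The *tangent space* at $C$ is the space of real elements of $\mathcal H$, and the value of $X_\psi$ at $C$ is $\psi^H$. The metric is

$$g(\psi,\eta)=\frac2\pi(\psi^H,\eta^H).$$

By the density just proved, the tangent space is the $g$-completion of the space of smooth area-preserving deformations.

Suppose $C$ is smooth. The flux of $V_\psi$ through $C$ is $\pm d\psi|_C$, and $\psi^0$ is locally constant on $C$. So $V_{\psi^H}$ is the potential flow in $D$ with the same normal velocity, and $g$ is $4/\pi$ times its kinetic energy. Moreover, $\psi^H$ and its harmonic conjugate are smooth up to $C$. Thus **at a smooth contour, the real regular functions give exactly the smooth normal fields that preserve each area $|K_j|$ to first order.**

A function $E$ of the contour is *differentiable* if $X_\psi E=dE(\psi^H)$ for all $\psi$, where $dE$ is a bounded linear functional on $\mathcal H$. This functional is unique by density.

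**Theorem 1.** (a) *At every Jordan curve surrounding $0$, the functions $F,t_n,v_n$ are differentiable. There are unique $e_n\in\mathcal H$ with*

$$dt_m(e_n)=\delta_{mn},\qquad d\bar t_m(e_n)=0\qquad(m\ge1).$$

*They span a dense subspace of $\ker(J-i)$. With $\partial/\partial t_n=e_n$ and $\partial/\partial\bar t_n=\bar e_n$, identities (1)–(3) hold, and $F_{m\bar n}=g(e_m,\bar e_n)$.*

(b) *At every contour, with any $N$, the function $F$ is differentiable and is a Kähler potential for $g$. That is, the one-form $\theta=-\frac12dF\circ J$ satisfies*

$$X_\psi\theta(X_\eta)-X_\eta\theta(X_\psi)-\theta(X_{\{\psi,\eta\}})=g(J\psi^H,\eta^H).\tag{5}$$

The left side of (5) is the coordinate-free form of $i\partial\bar\partial F$. By (a), on smooth Jordan curves $g$ is Takhtajan's metric, normalized to have potential $\log\tau$.

### Curvature

Define the Koszul form $k$ by

$$\begin{aligned}2k(\psi,\eta,\xi)={}&X_\psi g(\eta,\xi)+X_\eta g(\psi,\xi)-X_\xi g(\psi,\eta)\\&+g(\{\psi,\eta\},\xi)-g(\{\psi,\xi\},\eta)-g(\{\eta,\xi\},\psi).\end{aligned}$$

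Section 5 shows that $g$ can be differentiated any number of times. It also shows that for $\psi,\eta$ regular at $C$ there is a unique $\Gamma(\psi,\eta)\in\mathcal H$ with $k(\psi,\eta,\cdot)=g(\Gamma(\psi,\eta),\cdot)$ at $C$. This is the Levi-Civita derivative of $X_\eta$ along $X_\psi$.

For $\psi_1,\dots,\psi_4$ regular at $C$, put $\Gamma_{jk}=\Gamma(\psi_j,\psi_k)$ and

$$\begin{aligned}R(\psi_1,\psi_2,\psi_3,\psi_4)={}&X_{\psi_1}k(\psi_2,\psi_3,\psi_4)-X_{\psi_2}k(\psi_1,\psi_3,\psi_4)\\&-k(\{\psi_1,\psi_2\},\psi_3,\psi_4)-g(\Gamma_{23},\Gamma_{14})+g(\Gamma_{13},\Gamma_{24}).\end{aligned}\tag{6}$$

This is the usual Riemann tensor, with the outer covariant derivatives moved across the metric. For independent real regular vectors, the sectional curvature is

$$\sec(X,Y)=\frac{R(X,Y,Y,X)}{g(X,X)g(Y,Y)-g(X,Y)^2}.$$

On the manifold of smooth contours this covers all tangent planes. At a rough contour it covers the planes in a dense subspace.

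**Theorem 2.** *At every contour, $R$ is antisymmetric in its first two and in its last two arguments. It vanishes when either pair has the same type. For $f_1,\dots,f_4\in\mathcal A$ and $u_{jk}=f_j'\overline{f_k'}$,*

$$R(f_1,\bar f_2,f_3,\bar f_4)=\frac4\pi\Big[(u_{12}^0,u_{34}^0)+(u_{14}^0,u_{32}^0)\Big].\tag{7}$$

*In particular, $R$ depends only on the tangent vectors represented by its arguments.*

For $N=1$ and $f\in\mathcal A$, expand $f'=\sum_{n\ge2}a_nG^{-n}$ in $D$, put $a_1=0$, and form the Hankel matrix

$$H_f=(a_{j+k+1})_{j,k\ge0}.$$

It is Hilbert–Schmidt, since $\|H_f\|_{HS}^2=\sum n|a_n|^2=\frac1\pi\int_D|f''|^2$.

**Theorem 3.** *At every Jordan curve,*

$$R(f_1,\bar f_2,f_3,\bar f_4)=16\operatorname{tr}\big(H_{f_1}H_{f_2}^*H_{f_3}H_{f_4}^*\big).\tag{8}$$

*The curvature operator is nonnegative. For independent regular vectors $X=f+\bar f$ and $Y=h+\bar h$,*

$$R(X,Y,Y,X)=16\,\|H_fH_h^*-H_hH_f^*\|_{HS}^2>0.\tag{9}$$

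*Let $\lambda=\inf_D|G'|$, which is positive if $C$ is smooth. Then*

$$\sec(X,Y)\ge\frac{\lambda^4}{8},\qquad \sec(X,JX)\ge2\lambda^4,\tag{10}$$

*and the constant $2$ is sharp.*

**Theorem 4.** *At every smooth contour with $N\ge2$ components, all holomorphic sectional curvatures are positive, but some sectional curvature is negative.*

## 3. Proof of Theorem 1(a)

For $u\in C^\infty(\hat{\mathbb C})$, preservation of area and Stokes' theorem on the sphere give

$$X_\psi\int_Ku=\int_K\{\psi,u\}=\omega(u,\psi).\tag{11}$$

By (4), this is a bounded functional of $\psi^H$.

For any $N$, let

$$\Phi(z)=\frac2\pi\sum_j|K_j|\log|z-z_j|-\frac2\pi\int_K\log|z-w|\,dA(w).$$

This function lies in $W^{1,1}(\hat{\mathbb C})$. Away from the $z_j$ it is locally in $W^{2,p}$ for every finite $p$, and $\Delta\Phi=-4\chi_K$ there. Its flux around each $K_j$ is zero, so $\Phi|_D\in\mathcal H$.

To differentiate $F$, pull its integrals back to $K$ by the flow. Differentiation under the integrals is allowed because $V_\psi$ is Lipschitz and $\log|z-z_j|\in W^{1,1}_{\rm loc}$. The result is

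$$X_\psi F=\frac1\pi\int_K\{\psi,\Phi\}=\frac1\pi\omega(\Phi,\psi).\tag{12}$$

Now let $N=1$. Choose $u_n\in C^\infty(\hat{\mathbb C})$ equal to $z^n$ on a disc $\{|z|\le r\}$ containing $K$ in its interior. Apply (11) to $u_n$, and to $z^{-n}$ cut off radially near $0$. Together with (12), this gives

$$dt_n=\frac1{\pi n}\omega(z^{-n},\cdot),\qquad dv_n=\frac1\pi\omega(u_n,\cdot),\qquad dF=\frac1\pi\omega(\Phi,\cdot).\tag{13}$$

As in [T], define the Faber polynomials $P_n$ by

$$\log\frac{G(z)-x}{bz}=-\sum_{n\ge1}P_n(x)\frac{z^{-n}}n .$$

Put $r_n=z^n-P_n\circ G$. Substituting $x=G(w)$, and then $x=1/\overline{G(w)}$ and $x=0$, gives

$$\log\frac{G(z)-G(w)}{b(z-w)}=\sum_m r_m(w)\frac{z^{-m}}m,\tag{14}$$

$$-\log\Big(1-\frac1{G(z)\overline{G(w)}}\Big)=\sum_m\Big(P_m\big(1/\overline{G(w)}\big)-P_m(0)\Big)\frac{z^{-m}}m.\tag{15}$$

The left side of (14) is holomorphic near $(\infty,\infty)$ and vanishes at $w=\infty$. So $r_n$ is holomorphic in $D$ and $r_n(\infty)=0$. It belongs to $\mathcal D$, since $z^n$ and $P_n\circ G$ have finite Dirichlet integral near $C$.

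Define the antiholomorphic function

$$e_n=\tfrac i2P_n(1/\bar G).$$

Near $C$ we have $u_n-r_n+2ie_n=P_n(G)-P_n(1/\bar G)$. In the coordinate $1/G$, the function $u_n-r_n+2ie_n$ is therefore smooth on the closed unit disc and zero on the circle. By conformal invariance it lies in $\mathcal D^0$. Hence

$$u_n^H=r_n-2ie_n.\tag{16}$$

Let $f\in\mathcal D$ be holomorphic, and let $[f]_n$ be its coefficient of $z^{-n}$ at infinity. The form $df\wedge du_n$ vanishes on $D\cap\{|z|<r\}$. By (16) and Stokes' theorem,

$$\omega(f,e_n)=\frac i2\omega(f,u_n)=-\frac i2\oint_{|z|=r}f\,d(z^n)=\pi n[f]_n.\tag{17}$$

Also $\omega(\bar f,e_n)=0$. Thus (13) gives $dt_m(e_n)=\delta_{mn}$ and $d\bar t_m(e_n)=0$.

Uniqueness follows from (4), because the $z^{-m}$ and $\bar z^{-m}$ span a dense subspace of $\mathcal H$. By (17), an antiholomorphic function orthogonal to all $e_n$ is constant. So the $e_n$ span a dense subspace of $\ker(J-i)$.

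Near infinity, $\Phi=2\operatorname{Re}\sum v_nz^{-n}/n$. Hence (13) and (17) give $F_n=v_n$. From (13), (16) and (17) we then get

$$F_{mn}=dv_m(e_n)=n[r_m]_n,\qquad F_{m\bar n}=dv_m(\bar e_n)=-\frac{2i}\pi\omega(e_m,\bar e_n)=g(e_m,\bar e_n).$$

By the conjugate of (17), $F_{m\bar n}$ is also $n$ times the coefficient of $\bar z^{-n}$ in $P_m(1/\bar G)$. The right sides of (14) and (15) are therefore

$$\sum_{m,n}\frac{F_{mn}}{mn}z^{-m}w^{-n}\qquad\text{and}\qquad\sum_{m,n}\frac{F_{m\bar n}}{mn}z^{-m}\bar w^{-n}.$$

Applying $\partial_z\partial_w$ and $\partial_z\partial_{\bar w}$ respectively gives (2) and (3). ∎

## 4. Proof of Theorem 1(b)

Taking the Lie derivative of $d\psi\wedge d\eta=\{\psi,\eta\}\,dx\wedge dy$ along $\nabla U$ gives the pointwise identity

$$\{\psi,\nabla U\cdot\nabla\eta\}+\{\nabla U\cdot\nabla\psi,\eta\}-\nabla U\cdot\nabla\{\psi,\eta\}=(\Delta U)\{\psi,\eta\}.\tag{18}$$

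Let $\psi,\eta$ be real. By (4) and (12), $\theta(X_\eta)=-\frac1{2\pi}(\Phi,\eta)$.

On $L^2(\mathbb R^2;\mathbb R^2)$, let $\rho$ be pointwise rotation by $\pi/2$ and let $\Pi$ be the orthogonal projection onto gradients. Thus $V_\psi=\rho\nabla\psi$. The Fourier symbol of $\Pi$ is the projection onto the frequency vector, so

$$\Pi\rho+\rho\Pi=\rho.\tag{19}$$

Put $\alpha=\chi_D\nabla\psi$ and $\beta=\chi_D\nabla\eta$, both in $L^2$.

Let $K_s,D_s,\Phi_s$ correspond to the contour moved by the flow of $V_\psi$. In the sense of distributions,

$$\chi_{K_s}-\chi_K=\operatorname{div}\int_0^s\chi_{D_\sigma}V_\psi\,d\sigma .$$

Since $\nabla(\Phi_s-\Phi)\in L^2$ and $\Delta(\Phi_s-\Phi)=-4(\chi_{K_s}-\chi_K)$, it follows that

$$\frac{\nabla(\Phi_s-\Phi)}s=-\frac4s\,\Pi\int_0^s\chi_{D_\sigma}V_\psi\,d\sigma\longrightarrow-4\Pi\rho\alpha\quad\text{in }L^2 .$$

We also have $\chi_{D_s}\nabla\eta\to\beta$ in $L^2$. The function $\nabla\Phi\cdot\nabla\eta$ is in $W^{1,1}$ outside small discs about the $z_j$, so its integral over $D_s$ is differentiable in $s$. Therefore

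$$X_\psi(\Phi,\eta)=-4\langle\Pi\rho\alpha,\beta\rangle+\int_D\{\psi,\nabla\Phi\cdot\nabla\eta\}.$$

Antisymmetrize in $\psi,\eta$ and subtract $(\Phi,\{\psi,\eta\})$. The integrals over $D$ cancel by (18), because $\Phi$ is harmonic there. By (19), what remains is

$$-4\big(\langle\Pi\rho\alpha,\beta\rangle-\langle\Pi\rho\beta,\alpha\rangle\big)=-4\langle\rho\alpha,\beta\rangle=-4\,\omega(\psi,\eta).$$

Multiplying by $-1/(2\pi)$ and using (4) proves (5). ∎

## 5. Proof of Theorem 2

The idea is that for regular functions the projection in the definition of $g$ can be dropped, to infinite order at $C$. All derivatives then become derivatives of area integrals, which need no boundary regularity.

In this section we use $\gamma(\psi,\eta)=(\psi^H,\eta^H)$ in place of $g$. This multiplies $k$ and $R$ by $\pi/2$ and leaves $\Gamma$ unchanged. We keep the letter $k$ for the rescaled Koszul form.

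### Dropping the projection

**Lemma 5.** *For $u\in\mathcal D$, we have $\|u^0\|\le2\|\partial u\|_{L^2(D)}$ and $\|u^0\|\le2\|\bar\partial u\|_{L^2(D)}$.*

*Proof.* Let $p=u^0$. Since $\omega(\cdot,\bar p)=0$, we have $\|p\|^2=B(p,\bar p)=4\|\partial p\|_{L^2}^2$. Likewise

$$\|p\|^2=B(u,\bar p)\le4\|\partial u\|_{L^2}\|\partial p\|_{L^2}=2\|\partial u\|_{L^2}\|p\|.$$

Conjugation gives the second bound. ∎

A *family* is $C_s=\varphi_s(C)$, $s\in\mathbb R^d$, where $\varphi_s$ is a composition of $d$ flows of the kind above, with times $s_1,\dots,s_d$. Write $E_1\doteq E_2$ if, along every family, $E_1-E_2$ is smooth and vanishes to infinite order at $s=0$. Each $X_\xi$ preserves this relation, as one sees by adding a parameter to the family.

**Lemma 6.** *For $\psi,\xi\in C^\infty(\hat{\mathbb C})$, the function $\gamma(\psi,\xi)$ is smooth along every family. If $\psi$ is regular at $C$, then $\gamma(\psi,\xi)\doteq(\psi,\xi)$.*

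*Proof.* Pullback by $\varphi_s$ identifies $\mathcal D(D_s)$ with $\mathcal D(D)$ and preserves the subspace $\mathcal D^0$. The Dirichlet forms become bounded coercive forms on this fixed Hilbert space. They depend smoothly on $s$ in operator norm, because their coefficients are smooth on the whole sphere. Hence the orthogonal projection onto $\mathcal D^0$ is smooth in $s$. So are $\psi\circ\varphi_s$ and $\xi\circ\varphi_s$, which proves the first claim.

For $f\in\mathcal A$, the smooth form $\bar\partial f$ vanishes on $D$, hence to infinite order on $\bar D$. Since $D_s$ lies within distance $O(|s|)$ of $D$, Lemma 5 on $D_s$ gives $\|f^0\|=O(|s|^M)$ for every $M$. The same holds for $\bar f$. Finally, $(\psi,\xi)-\gamma(\psi,\xi)=(\psi^0,\xi)$. ∎

For the same reason, any smooth function that vanishes on $D$ contributes terms $\doteq0$ below. We also use

$$X_\xi\int_Du=\int_D\{\xi,u\}$$

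for $u\in C^\infty(\hat{\mathbb C})$ with $u=O(|z|^{-4})$. Products of two first derivatives of functions in $C^\infty(\hat{\mathbb C})$ are of this kind.

### The connection

Let $\psi,\eta$ be regular and let $\xi$ be arbitrary. Put $P=\nabla\psi\cdot\nabla\eta$ and $Q=\{\psi,\eta\}$. Lemma 6 gives

$$X_\xi\gamma(\psi,\eta)\doteq-\omega(P,\xi).$$

Lemma 6 and (18), with $U=\eta$, give

$$X_\psi\gamma(\eta,\xi)-\gamma(\{\psi,\xi\},\eta)\doteq\int_D\big(\{\psi,\nabla\eta\cdot\nabla\xi\}-\nabla\eta\cdot\nabla\{\psi,\xi\}\big)\doteq-\omega(P,\xi).$$

The same holds with $\psi$ and $\eta$ exchanged. Substitution in the Koszul formula yields

$$2k(\psi,\eta,\xi)\doteq-\omega(P,\xi)+\gamma(Q,\xi),\qquad 2k(\xi,\psi,\eta)\doteq-\omega(P,\xi)-\gamma(Q,\xi).\tag{20}$$

By (4), the Levi-Civita derivative exists and equals

$$\Gamma(\psi,\eta)=\tfrac12(Q^H-JP^H).$$

If $C$ is smooth, it is again a smooth tangent vector.

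Extend $u_{jk}$ to the sphere as $\partial f_j\,\overline{\partial f_k}$. On $D$, a pair of the same type has $P=Q=0$, while the pair $(f_j,\bar f_k)$ has $P=2u_{jk}$ and $Q=-2iu_{jk}$. Thus $\Gamma$ vanishes on pairs of the same type, and

$$\Gamma(f_j,\bar f_k)=-(i+J)u_{jk}^H,\qquad\Gamma(\bar f_k,f_j)=(i-J)u_{jk}^H.\tag{21}$$

In particular, $\Gamma(\psi,\eta)$ has the type of $\eta$.

### The curvature

If $\psi_3,\psi_4$ have the same type, then $k(\xi,\psi_3,\psi_4)\doteq0$ by (20). The last two terms of (6) pair functions of the same type. Hence $R=0$.

Now take $(\psi_3,\psi_4)=(f_3,\bar f_4)$. By (20),

$$k(\xi,f_3,\bar f_4)\doteq-\omega(u_{34},\xi)+i\gamma(u_{34},\xi)=iB(u_{34}^H,\xi^H).\tag{22}$$

For regular $\xi$, Lemma 6 turns this into

$$k(\xi,f_3,\bar f_4)\doteq4i\int_D\partial u_{34}\,\bar\partial\xi.\tag{23}$$

For $f\in\mathcal A$ we have $\{f,\cdot\}=-2if'\bar\partial$ and $\{\bar f,\cdot\}=2i\overline{f'}\partial$ on $D$.

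Suppose $\psi_1,\psi_2$ have the same type. Their bracket vanishes on $D$, and each of the last two terms of (6) contains a vanishing $\Gamma$. If both are holomorphic, the first two terms vanish by (23). If they are $\bar f_1,\bar f_2$, then

$$X_{\bar f_1}k(\bar f_2,f_3,\bar f_4)=-8\int_D\overline{f_1'f_2'}\;\partial^2u_{34}$$

is symmetric in the indices $1,2$, so the first two terms cancel. In both cases $R=0$.

It remains to take $(\psi_1,\psi_2)=(f_1,\bar f_2)$. The second and fifth terms of (6) vanish. By (23), the first is

$$8\int_Df_1'f_3''\,\big(\overline{f_2''f_4'}+\overline{f_2'f_4''}\big)=2B(u_{34},u_{12})+2B(u_{32},u_{14}).$$

By (22), the third is

$$-k(-2iu_{12},f_3,\bar f_4)=-2B(u_{34}^H,u_{12}^H).$$

By (21) and (4), the fourth is

$$\big((i-J)u_{32}^H,(i+J)u_{14}^H\big)=-2B(u_{32}^H,u_{14}^H).$$

Since $B(u,w)-B(u^H,w^H)=(u^0,w^0)$, the sum is $2(u_{12}^0,u_{34}^0)+2(u_{14}^0,u_{32}^0)$. Multiplying by $2/\pi$ gives (7).

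Definition (6) is antisymmetric in the first pair and commutes with complex conjugation. This determines the remaining components. In particular, (7) gives

$$R(f_1,\bar f_2,\bar f_4,f_3)=-\overline{R(f_2,\bar f_1,f_4,\bar f_3)}=-R(f_1,\bar f_2,f_3,\bar f_4),$$

which is antisymmetry in the last pair. ∎

## 6. Proof of Theorem 3

### The trace formula

Use the coordinate $\zeta=1/G=re^{i\vartheta}$ on the unit disc. By conformal invariance of the Dirichlet integral, the right sides of (7) and (8) depend only on the four functions $A_j(\zeta)=f_j'$. These are bounded and holomorphic, with finite Dirichlet integral.

Their Fejér means are uniformly bounded and converge pointwise and in Dirichlet norm. By dominated convergence, the corresponding products converge to $A_j\bar A_k$ in $\mathcal D$. The corresponding Hankel matrices converge in Hilbert–Schmidt norm. So it suffices to compare the two right sides for monomials $A_j=\zeta^{n_j}$.

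Both vanish unless $n_1+n_3=n_2+n_4$. Assume this equality and call the common value $\sigma$. Put $d=|n_1-n_2|=|n_3-n_4|$. Then

$$u_{12}^0=(r^{n_1+n_2}-r^d)e^{i(n_1-n_2)\vartheta},$$

and integration by parts gives

$$(u_{12}^0,u_{34}^0)=8\pi n_3n_4\int_0^1(r^d-r^{n_1+n_2})r^{n_3+n_4-1}dr=\frac{4\pi}\sigma\min(n_1,n_2)\min(n_3,n_4).$$

Next,

$$\min(n_1,n_2)\min(n_3,n_4)+\min(n_1,n_4)\min(n_3,n_2)=\sigma\min_jn_j.$$

To see this, assume by cyclic symmetry that $n_1$ is smallest. Then $n_3$ is largest, and the left side is $n_1n_4+n_1n_2$. So the right side of (7) equals $16\min_jn_j$.

The trace in (8) counts the quadruples of nonnegative integers with

$$j_1+j_2=n_1-1,\quad j_2+j_3=n_2-1,\quad j_3+j_4=n_3-1,\quad j_4+j_1=n_4-1.$$

If $n_1$ is smallest, each $j_1\in\{0,\dots,n_1-1\}$ gives exactly one solution. By cyclic symmetry the count is $\min_jn_j$. This proves (8).

### Positivity

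For $X=f+\bar f$ and $Y=h+\bar h$, put

$$T_{XY}=H_fH_h^*-H_hH_f^*,$$

so that $T_{YX}=T_{XY}^*$. Expanding by types and using Theorem 2 and (8), we obtain

$$R(X,Y,W,Z)=16\operatorname{tr}(T_{XY}T_{ZW}^*)$$

for all real regular vectors. Thus the curvature operator is nonnegative, and the equality in (9) holds.

Let $a=(a_n)$ and $c=(c_n)$ be the coefficient sequences of $f'$ and $h'$, regarded as vectors in $\ell^2$. The entries of $T=T_{XY}$ satisfy

$$T_{jk}-T_{j+1,k+1}=a_{j+1}\bar c_{k+1}-c_{j+1}\bar a_{k+1}.$$

Taking Hilbert–Schmidt norms gives

$$4\|T\|_{HS}^2\ge2|a|^2|c|^2-2\operatorname{Re}\big(\langle a,c\rangle^2\big)\ge2\Lambda,\qquad \Lambda:=|a|^2|c|^2-(\operatorname{Re}\langle a,c\rangle)^2 .$$

If $X,Y$ are independent, then $a,c$ are independent over $\mathbb R$, so $\Lambda>0$. Hence $R(X,Y,Y,X)\ge8\Lambda>0$.

### The lower bounds

Assume $\lambda>0$. The change of variable $w=G(z)$ gives

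$$g(X,X)=\frac8\pi\int_D|f'|^2\le\frac8{\lambda^2}\sum_{n\ge2}\frac{|a_n|^2}{n-1}\le\frac8{\lambda^2}|a|^2.\tag{24}$$

This holds for every vector in the plane of $X$ and $Y$. Their Gram determinant for $g$ is therefore at most $64\lambda^{-4}\Lambda$, and $\sec(X,Y)\ge\lambda^4/8$.

For $Y=JX$ we have $h=-if$ and $T=2iH_fH_f^*$. Since $a_1=0$, the first two diagonal entries of $H_fH_f^*$ both equal $|a|^2$. Hence $R(X,JX,JX,X)\ge128|a|^4$, and (24) gives $\sec(X,JX)\ge2\lambda^4$. For a circle centred at $0$ and $f=1/z$, both this inequality and (24) are equalities. ∎

**Example.** At the unit circle, $e_n=\frac i2\bar z^{-n}$ and $g(e_m,\bar e_n)=m\delta_{mn}$. Formula (8) becomes

$$R(e_m,\bar e_n,e_p,\bar e_q)=mnpq\,\big(1+\min(m,n,p,q)\big)\,\delta_{m+p,\,n+q}.$$

The holomorphic sectional curvature in the direction $t_n$ is $n^2(n+1)$, so the curvature is unbounded above.

As a check, the known τ-function of ellipses of area $\pi$ is

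$$F=\text{const}-\tfrac12\log(1-4|t_2|^2)+\frac{|t_1|^2+2\operatorname{Re}(t_1^2\bar t_2)}{1-4|t_2|^2}.$$

At the circle, rotational symmetry reduces the coordinate formula for Kähler curvature to $R_{1\bar11\bar1}=-F_{1\bar11\bar1}+|F_{11\bar2}|^2/F_{2\bar2}$. This equals $0+4/2=2$, in agreement with the formula above.

## 7. Proof of Theorem 4

Let $f\in\mathcal A$ be nonconstant on $D$, and put $X=f+\bar f$ and $q=(|f'|^2)^0$. Since $f'(\infty)=0$, the function $\Delta q=4|f''|^2$ is not identically zero. By (7),

$$R(X,JX,JX,X)=4R(f,\bar f,f,\bar f)=\frac{32}\pi\|q\|^2>0.$$

Now let $h\in\mathcal A$, and let $\nu$ be the unit normal pointing out of $D$. The function $q$ is smooth up to $C$, so Green's formula gives

$$\big(q,(|h'|^2)^0\big)=(q,|h'|^2)=\oint_C\partial_\nu q\,|h'|^2ds-4\int_D|f''|^2|h'|^2 .$$

Lemma 5 gives $\|(f'\overline{h'})^0\|^2\le4\int_D|f''|^2|h'|^2$. Adding the two and using (7), we get

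$$R(f,\bar f,h,\bar h)\le\frac4\pi\oint_C\partial_\nu q\,|h'|^2\,ds.\tag{25}$$

The right side is the counterpart of the Taylor-sign term in [SZ].

Choose $f=1/(z-z_2)$, cut off near $z_2$. It is holomorphic on a neighbourhood of $K_1$. Elements of $\mathcal H$ have zero flux around $K_1$, so

$$\oint_{\partial K_1}\partial_\nu q\,ds=\oint_{\partial K_1}\partial_\nu|f'|^2ds=-4\int_{K_1}|f''|^2<0 .$$

Hence $\partial_\nu q<0$ near some point $x\in\partial K_1$.

Take $h=1/(z-y)$, cut off near $y$, where $y$ is an interior point of $K_1$. As $y\to x$ along the normal, the right side of (25) tends to $-\infty$. So $R(f,\bar f,h,\bar h)<0$ for some $h\in\mathcal A$.

For $Y=h+\bar h$, expansion by types and the symmetries of (7) give

$$R(X,Y,Y,X)+R(X,JY,JY,X)=4R(f,\bar f,h,\bar h)<0 .$$

One of these two planes has negative curvature. ∎
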